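\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\CV}{\mathcal{V}}
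\newcommand{\CB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ql}{Q_{\Lambda}}
\newcommand{\Qlf}{Q_{\Lambda_f}}
\newcommand{\Mod}{\bmod\Lambda}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\RIF}{R_{\text{IF}}}

\begin{document}

\title{A Short Proof of the Integer-Forcing\\ Source Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integer-forcing (IF) source coding, due to Ordentlich and Erez, compresses correlated Gaussian sources in a distributed manner using one pair of nested lattices. Its achievable rate was derived from two separately proved results: the existence of nested lattices that are good for quantization and for channel coding, and a concentration theorem for mixtures of dithers and noise. This work proves the same rate from first principles, without using either result. The main observation is that the integer combinations formed by the decoder are exactly uniform modulo the fine lattice. Consequently, for an arbitrary fine lattice, a single random parity check defines a suitable coarse lattice. The fine lattice may then be a Cartesian power of a fixed lattice, so that concentration is just the law of large numbers. The fixed lattice is obtained by stacking shifted copies of the integer lattice. The proof also controls the distortion caused by decoding errors.
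\end{abstract}

\section{Introduction}
\label{sec:intro}

In distributed lossy compression, $K$ terminals observe correlated signals, and each of them describes its own signal to a common decoder over a link of limited rate. A typical instance is a set of relays forwarding their samples to a central processor. The classical solution of Berger and Tung~\cite{berger77,tung78} quantizes each signal and then applies random binning. Nested lattices give a structured form of binning~\cite{zse02}. As with linear codes~\cite{km79}, this structure lets the decoder recover a linear function of the sources directly~\cite{kp09}.

Ordentlich and Erez~\cite{oe17} used this property in a scheme called \emph{integer-forcing (IF) source coding}. The terminals share a nested pair $\Lambda\subseteq\Lambda_f$, quantize onto $\Lambda_f$, and report cosets of $\Lambda$. The decoder recovers $K$ integer combinations of the quantized signals and solves the resulting equations. The main result~\cite[Theorem 1]{oe17} concerns Gaussian sources with covariance $\bK_{\bx\bx}$ and a full-rank integer matrix $\bA$ with rows $\ba_k^T$. It states that distortion $d$ is attained at every rate above
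\begin{align}
\RIF(\bA,d)\triangleq\frac12\log\max_{k}\ \ba_k^T\Big(\bI+\frac1d\bK_{\bx\bx}\Big)\ba_k .
\label{eq:RIF}
\end{align}

The derivation in~\cite{oe17} is brief because it imports two results from~\cite{oe16}. The first is that there are nested pairs in which $\Lambda_f$ is good for quantization and $\Lambda$ is good for coding against so-called semi norm-ergodic noise. It is proved by analyzing both properties over an ensemble of nested Construction~A lattices. The second is that a combination of Gaussian noise and dithers of a good quantizer is semi norm-ergodic. Together these give the simplest complete proof known to us. Earlier constructions of nested pairs~\cite{ez04,elz05,kp09} went through lattices that are good for covering. Later simplifications include the treatment of channel coding in~\cite{qi18}, and the first-moment bounds of~\cite{ordentlich25} for a single random lattice, which are much sharper than the bound needed here.

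In this work we give a direct proof, based on three observations. First, because of the dithers, every integer combination formed by the decoder is uniform modulo $\Lambda_f$. The mean number of fine lattice points near it is therefore exactly a ratio of volumes, and a union bound yields a coarse lattice inside \emph{any} fine lattice. Second, since $\Lambda_f$ is unrestricted, it can be a Cartesian power of a fixed lattice $L$. The combinations then consist of i.i.d.\ blocks, and no theory of semi norm-ergodic noise is needed. Third, a nearly optimal $L$ is generated by $\ZZ^m$ and one further random vector, as one application of Chebyshev's inequality shows.

The tools themselves are classical. Averaging over sublattices of prime index goes back to Rogers~\cite{rogers47}. Loeliger~\cite{loeliger97} used such averages together with decoding in a ball, and Campello~\cite{campello18} treats general base lattices. Lattices made of shifted layers appear in~\cite{dr47,rogers59}. The existence of good lattice quantizers was established in~\cite{zf96}, and our Lemma~\ref{lem:quant} is a continuous variant of the pairwise independence arguments of~\cite{elz05,oe16}. Product lattices are used for shaping in~\cite{oe16,fkna16}. Our contribution is the way these tools are combined, and in particular the form of Lemma~\ref{lem:bin}, which needs no assumption on the fine lattice and no estimate of lattice point counts.

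Section~\ref{sec:problem} specifies what has to be proved. Section~\ref{sec:prelim} contains the two lattice lemmas with their proofs, and Section~\ref{sec:IFSC} derives the theorem. Two by-products are noted in Section~\ref{sec:examples}.

\textit{Notation.} Signals of length $n$ are row vectors, and a boldface capital such as $\bX$ is the matrix with rows $\bx_1,\ldots,\bx_K$. Lattice operations act on a matrix row by row. The norm $\|\cdot\|$ is Euclidean (Frobenius for matrices), $\CB(\by,r)$ is the closed ball of radius $r$ around $\by$, and $V_n$ is the volume of the unit ball in $\RR^n$. Logarithms are binary.

\section{Problem statement}
\label{sec:problem}

The columns of $\bX\in\RR^{K\times n}$ are i.i.d.\ $\mathcal{N}(\bo,\bK_{\bx\bx})$, where $\bK_{\bx\bx}$ may be singular. Encoder $k$ sees only $\bx_k$ and sends one of at most $2^{nR}$ indices. From the $K$ indices the decoder forms an estimate $\hat{\bX}$. Each encoder may share randomness, independent of $\bX$, with the decoder.

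We say that a sequence of such codes \emph{achieves rate $R$ with distortion $d$} if there are zero-mean random matrices $\bZ$, independent of $\bX$ and with $\EE\|\bz_k\|^2=nd$ for all $k$, such that as $n\to\infty$
\begin{align}
\Pr\big(\hat{\bX}\neq\bX+\bZ\big)&\to0,\label{eq:whp}\\
\tfrac1n\EE\big\|\hat{\bX}-(\bX+\bZ)\big\|^2&\to0.\label{eq:ms}
\end{align}

By~\eqref{eq:whp}, the output agrees with high probability with a conditionally unbiased estimate of distortion $d$. This is the conclusion reached in~\cite{oe17}.\footnote{The qualifier ``with high probability'' cannot be dropped. For fixed lattices the output of the IF decoder is bounded, so $\EE(\hat{\bX}|\bX)=\bX$ cannot hold identically for an unbounded source.} Condition~\eqref{eq:ms} is an addition. By the triangle inequality in $L^2$, it implies $\frac1n\EE\|\hat{\bx}_k-\bx_k\|^2\to d$, with decoding errors included in the expectation.

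\section{Preliminaries}
\label{sec:prelim}

Beyond basic probability, we use three standard facts. Averages of i.i.d.\ integrable random variables converge in $L^1$ to their mean. For every real $x\geq2$ there is a prime in $(x/2,x]$ (Bertrand's postulate). Finally, Stirling's formula gives
\begin{align}
nV_n^{2/n}\to2\pi e.\label{eq:ball}
\end{align}

All lattices have full rank. For a lattice $\Lambda\subset\RR^n$, let $\Ql(\by)$ be the point of $\Lambda$ nearest to $\by$, with ties resolved lexicographically. Then $[\by]\Mod\triangleq\by-\Ql(\by)$ depends only on the coset $\by+\Lambda$. The Voronoi region $\CV=\{\by:\Ql(\by)=\bo\}$ is symmetric about the origin up to a null set, and its volume is denoted by $\Vol(\Lambda)$.

\begin{definition}[Uniformity modulo a lattice]
A random vector $\bu$ is \emph{uniform modulo $\Lambda$} if its coset is uniformly distributed on the torus $\RR^n/\Lambda$, or equivalently, if $[\bu]\Mod$ is uniform on $\CV$.
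\end{definition}

A vector that is uniform on any fundamental cell of $\Lambda$ has this property. For such a vector $\bu$, the second moment and its scale-invariant normalization are
\begin{align}
\sigma^2(\Lambda)=\frac1n\EE\,\dist^2(\bu,\Lambda),\qquad
G(\Lambda)=\frac{\sigma^2(\Lambda)}{\Vol(\Lambda)^{2/n}}.\nonumber
\end{align}
The case $a=1$ of the following proposition is the Crypto Lemma~\cite{ez04}.

\begin{proposition}
\label{prop:unif}
If $\bu$ is uniform modulo $\Lambda$, then so is $\by+a\bu$, for every fixed $\by\in\RR^n$ and every nonzero integer $a$.
\end{proposition}

\begin{proof}
After a linear change of coordinates, $\Lambda=\ZZ^n$. Since $a$ is an integer, we may replace $\bu$ by its fractional part, which is uniform on $[0,1)^n$. The entries of $\by+a\bu$ are then independent, and each is uniform on an interval of integer length $|a|$. Their fractional parts are thus uniform on $[0,1)$.
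\end{proof}

\vspace{1mm}

The first lemma supplies the coarse lattice.

\begin{lemma}[Binning by one parity check]
\label{lem:bin}
Let $\Lambda_f\subset\RR^n$ be any lattice, $p$ a prime, and $r>0$. Suppose that each of the random vectors $\bw_1,\ldots,\bw_K$ is uniform modulo $\Lambda_f$. Then some sublattice $\Lambda\subseteq\Lambda_f$ of index at most $p$ satisfies
\begin{align}
\sum_{k=1}^K\Pr\big(\Ql(\bw_k)\neq\bo\big)
&\leq\sum_{k=1}^K\Pr\big(\|\bw_k\|>r\big)\nonumber\\
&\quad+\frac{K\,V_nr^n}{p\,\Vol(\Lambda_f)}.\label{eq:bin}
\end{align}
\end{lemma}

\begin{proof}
Fix a basis $\bt_1,\ldots,\bt_n$ of $\Lambda_f$. Draw $\bc$ uniformly from $\{0,\ldots,p-1\}^n$, independently of the $\bw_k$, and let
\begin{align}
\Lambda=\Big\{\sum_i b_i\bt_i:\ \bb\in\ZZ^n,\ \sum_i b_ic_i\equiv0\ (\mathrm{mod}\ p)\Big\}.\nonumber
\end{align}
This sublattice has index at most $p$, and it contains each point of $\Lambda_f\setminus p\Lambda_f$ with probability $1/p$.

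Let $M(\by)$ be the number of points of $\Lambda_f$ in $\CB(\by,r)$. We claim that for every fixed $\by$ with $\|\by\|\leq r$,
\begin{align}
\Pr\big(\Ql(\by)\neq\bo\big)\leq M(\by)/p.\label{eq:claim}
\end{align}
This is trivial if $M(\by)\geq p$, so assume $M(\by)<p$. The ball $\CB(\by,r)$ contains $\bo$, and hence also $\Ql(\by)$. It contains no point $p\bt$ with $\bt\in\Lambda_f\setminus\{\bo\}$, since by convexity it would then contain all of $\bt,2\bt,\ldots,p\bt$. Thus each nonzero point of $\Lambda_f$ in the ball belongs to $\Lambda$ with probability $1/p$, and the union bound gives~\eqref{eq:claim}.

The function $M$ is $\Lambda_f$-periodic, and the translates of the Voronoi region $\CV_f$ of $\Lambda_f$ tile $\RR^n$. Therefore
\begin{align}
\EE M(\bw_k)=\sum_{\bt\in\Lambda_f}\frac{\Vol\big(\CV_f\cap\CB(\bt,r)\big)}{\Vol(\Lambda_f)}
=\frac{V_nr^n}{\Vol(\Lambda_f)}.\label{eq:count}
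\end{align}
By~\eqref{eq:claim} and~\eqref{eq:count}, inequality~\eqref{eq:bin} holds on average over $\bc$, and so it holds for some $\bc$.
\end{proof}

\vspace{1mm}

The second lemma supplies the building block of the fine lattice.

\begin{lemma}[Quantization by shifted layers]
\label{lem:quant}
For every $m\geq1$ there is a lattice $L\subset\RR^{m+1}$ with
\begin{align}
G(L)\leq\frac{(1+5/m)\,(2m^3)^{2/m}}{mV_m^{2/m}}.\label{eq:G}
\end{align}
By~\eqref{eq:ball}, the right side tends to $1/(2\pi e)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\mu=2^{-m}V_m\leq1$ be the volume of the ball inscribed in a unit cube of $\RR^m$. Put $N=\lceil m^2/\mu\rceil$ and $h=1/(mN)$, so that $\mu/(2m^3)\leq h\leq1$. For $\bu\in[0,1)^m$ define
\begin{align}
L_{\bu}=\big\{(\bb+j\bu,\ jh):\ \bb\in\ZZ^m,\ j\in\ZZ\big\}.\nonumber
\end{align}
The box $[0,1)^m\times[0,h)$ is a fundamental cell of every $L_{\bu}$, so $\Vol(L_{\bu})=h$. Draw $\bu$ uniformly, and independently draw $(\by,s)$ uniformly from the box. Let $D_j=\dist(\by-j\bu,\ZZ^m)$. Each of the layers $j=1,\ldots,N$ has $|s-jh|\leq1/m$, and hence
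\begin{align}
\dist^2\big((\by,s),L_{\bu}\big)\leq\min_{1\leq j\leq N}D_j^2+\frac{1}{m^2}.\label{eq:layers}
\end{align}

The events $\{D_j\leq1/2\}$ have probability $\mu$ and are pairwise independent. Indeed, Proposition~\ref{prop:unif}, applied given $\bu$, shows that $\bv=[\by-i\bu]\bmod\ZZ^m$ is uniform on the centered unit cube and independent of $\bu$. For $j\neq i$, the vector $\by-j\bu$ is congruent to $\bv+(i-j)\bu$, which by the same proposition is uniform modulo $\ZZ^m$ given $\bv$.

The number of these $N$ events that occur thus has mean $N\mu$ and variance at most $N\mu$. By Chebyshev's inequality, it is zero with probability at most $1/(N\mu)\leq1/m^2$. Since $D_j^2\leq m/4$ always, averaging~\eqref{eq:layers} gives
\begin{align}
(m+1)\,\EE\,\sigma^2(L_{\bu})\leq\frac14+\frac{1}{4m}+\frac1{m^2}\leq\frac{1+5/m}{4}.\nonumber
\end{align}
Some $\bu$ therefore has $\sigma^2(L_{\bu})\leq(1+5/m)/(4m)$. Dividing by
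$h^{2/(m+1)}\geq h^{2/m}\geq\frac14V_m^{2/m}(2m^3)^{-2/m}$ yields~\eqref{eq:G}.
\end{proof}

\section{Integer-Forcing Source Coding}
\label{sec:IFSC}

We now recall the scheme of~\cite{oe17}, choose its lattices, and verify~\eqref{eq:whp} and~\eqref{eq:ms}. Fix $d>0$, a full-rank $\bA\in\ZZ^{K\times K}$, and a rate $R>R_0\triangleq\RIF(\bA,d)$. Note that $R_0\geq0$, as the rows of $\bA$ are nonzero integer vectors.

The scheme uses a nested pair $\Lambda\subseteq\Lambda_f$ with $\sigma^2(\Lambda_f)=d$, and dithers $\bd_1,\ldots,\bd_K$ that are uniform on $\CV_f$ and independent of each other and of $\bX$. Encoder $k$ sends $[\Qlf(\bx_k+\bd_k)]\Mod$. The number of possible messages is the index $[\Lambda_f:\Lambda]$. The decoder computes
\begin{align}
\tilde{\bx}_k&=\big[[\Qlf(\bx_k+\bd_k)]\Mod-\bd_k\big]\Mod,\nonumber\\
\hat{\bX}&=\bA^{-1}\big([\bA\tilde{\bX}]\Mod\big).\nonumber
\end{align}

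Let $\bz_k=-\big([\bx_k+\bd_k]\Mod_f\big)$ be the $k$th quantization error. By Proposition~\ref{prop:unif} and the symmetry of $\CV_f$, given $\bX$ the vectors $\bz_k$ are independent and uniform on $\CV_f$. So $\bZ$ is independent of $\bX$, has zero mean, and satisfies $\EE\|\bz_k\|^2=nd$.

Put $\bW=\bA(\bX+\bZ)$. We have $\tilde{\bx}_k\equiv\bx_k+\bz_k$ modulo $\Lambda$, and $\bA$ has integer entries, so $[\bA\tilde{\bX}]\Mod=[\bW]\Mod$. Hence
\begin{align}
\hat{\bX}=\bX+\bZ-\bA^{-1}\Ql(\bW).\label{eq:identity}
\end{align}
Each row $\bw_k=\sum_ja_{kj}(\bx_j+\bz_j)$ is uniform modulo $\Lambda_f$. To see this, pick $j$ with $a_{kj}\neq0$, condition on $\bX$ and on the rows of $\bZ$ other than $\bz_j$, and apply Proposition~\ref{prop:unif}. Moreover, $\bW$ does not depend on $\Lambda$, so the two lattices can be chosen one after the other.

We begin with the fine lattice. By Lemma~\ref{lem:quant}, there are $\epsilon>0$ and a lattice $L$, of some dimension $\ell$, such that
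\begin{align}
\theta\triangleq(1+\epsilon)\,2\pi e\,G(L)\,2^{2(R_0-R)}<1.\label{eq:theta}
\end{align}
Scale $L$ so that $\sigma^2(L)=d$. It stays fixed as $n$ grows. Writing $n=q\ell+\nu$ with $0\leq\nu<\ell$, set
\begin{align}
\Lambda_f=L^q\times\big(\sqrt{12d}\,\ZZ\big)^{\nu}.\nonumber
\end{align}
The Voronoi region of a Cartesian product is the product of the Voronoi regions of its factors. It follows that $\sigma^2(\Lambda_f)=d$ and
\begin{align}
\Vol(\Lambda_f)^{2/n}\to\Vol(L)^{2/\ell}=d/G(L).\label{eq:vol}
\end{align}
It also follows that the first $q\ell$ entries of $\bw_k$ form $q$ i.i.d.\ blocks, whose law does not depend on $n$. Each block has expected squared norm $\ell\sigma_k^2$, where
\begin{align}
\sigma_k^2\triangleq\ba_k^T(\bK_{\bx\bx}+d\bI)\ba_k\leq d\,2^{2R_0}.\nonumber
\end{align}
The last $\nu$ entries have expected squared norm $\nu\sigma_k^2<\ell\sigma_k^2$. The law of large numbers therefore gives
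\begin{align}
\EE\Big|\tfrac1n\|\bw_k\|^2-\sigma_k^2\Big|\to0.\label{eq:lln}
\end{align}

We turn to the coarse lattice. For $n\geq1/R$, take a prime $p\in(2^{nR-1},2^{nR}]$, set $r^2=n(1+\epsilon)d\,2^{2R_0}$, and let $\Lambda$ be given by Lemma~\ref{lem:bin}. Its index is at most $2^{nR}$. The sum on the right of~\eqref{eq:bin} tends to zero by~\eqref{eq:lln} and Markov's inequality. The remaining term also tends to zero, since~\eqref{eq:ball} and~\eqref{eq:vol} give
\begin{align}
\left(\frac{V_nr^n}{p\,\Vol(\Lambda_f)}\right)^{2/n}
=\frac{nV_n^{2/n}(1+\epsilon)d\,2^{2R_0}}{p^{2/n}\,\Vol(\Lambda_f)^{2/n}}\to\theta<1.\nonumber
\end{align}
Thus $\Pr(\Ql(\bW)\neq\bo)\to0$, which by~\eqref{eq:identity} is~\eqref{eq:whp}.

For~\eqref{eq:ms}, note that $\|\bw_k-\Ql(\bw_k)\|\leq\|\bw_k\|$, and so $\|\Ql(\bw_k)\|\leq2\|\bw_k\|$. Using this on the event $\Ql(\bw_k)\neq\bo$,
\begin{align}
\tfrac1n\EE\|\Ql(\bw_k)\|^2&\leq4\,\EE\Big|\tfrac1n\|\bw_k\|^2-\sigma_k^2\Big|\nonumber\\
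&\quad+4\sigma_k^2\Pr\big(\Ql(\bw_k)\neq\bo\big)\to0.\nonumber
\end{align}
As $\bA^{-1}$ is fixed, \eqref{eq:identity} now gives~\eqref{eq:ms}.

Finally, one sequence of lattices can serve all rates above $R_0$. Choose $n_1<n_2<\cdots$ such that, for $n\geq n_i$, the construction for $R=R_0+1/i$ makes the left sides of~\eqref{eq:whp} and~\eqref{eq:ms} smaller than $1/i$. Use that construction for $n_i\leq n<n_{i+1}$. This completes the proof of the following theorem, which contains~\cite[Theorem 1]{oe17}.

\vspace{1mm}

\begin{theorem}[Rate of IF source coding]
\label{thm:main}
Let $d>0$ and let $\bA\in\ZZ^{K\times K}$ have full rank. There is a sequence of nested pairs $\Lambda\subseteq\Lambda_f\subset\RR^n$, with $\sigma^2(\Lambda_f)=d$, for which IF source coding achieves every rate $R>\RIF(\bA,d)$ with distortion $d$, in the sense of~\eqref{eq:whp} and~\eqref{eq:ms}. In particular, with the best matrix it achieves every rate
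\begin{align}
R>\RIF(d)\triangleq\min_{\substack{\bA\in\ZZ^{K\times K}\\ \det\bA\neq0}}\RIF(\bA,d).\nonumber
\end{align}
\end{theorem}

\vspace{1mm}

The minimum is attained because the quadratic form in~\eqref{eq:RIF} is at least $\|\ba_k\|^2$, so only finitely many matrices do as well as $\bA=\bI$.

\begin{remark}
The expected distortion can be kept below $d$, rather than merely tending to $d$. Given $R>\RIF(\bA,d)$, continuity provides $d'<d$ with $R>\RIF(\bA,d')$. Applying the theorem with $d'$ gives $\frac1n\EE\|\hat{\bx}_k-\bx_k\|^2\leq d$ for all $k$ and all large $n$.
\end{remark}

\begin{remark}
As pointed out in~\cite{oe17}, the IF decoder must find the actual nearest point of $\Lambda$, and not only its coset. With Construction~A, the points common to all lattices of the ensemble therefore call for a separate estimate. Here those points form $p\Lambda_f$, and the convexity step in Lemma~\ref{lem:bin} disposes of them without any bound on the minimum distance.
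\end{remark}

\section{Examples}
\label{sec:examples}

Since the proof asks little of the quantizer and of the source, it covers two further cases without change.

\begin{example}[A prescribed quantizer]
Lemma~\ref{lem:quant} was used only to obtain~\eqref{eq:theta}. If the lattice $L$ is prescribed, the same argument achieves every positive rate
\begin{align}
R>\RIF(\bA,d)+\tfrac12\log\big(2\pi e\,G(L)\big).\nonumber
\end{align}
For $L=\sqrt{12d}\,\ZZ$ the excess is the familiar $\frac12\log(2\pi e/12)\approx0.255$ bits per sample, as for cubic shaping in~\cite{oe16}. Each encoder then rounds its dithered and scaled samples to integers $b_1,\ldots,b_n$ and sends $\sum_ib_ic_i\bmod p$. The decoder still performs a nearest-point search in dimension $n$.
\end{example}

\begin{example}[Non-Gaussian sources]
The law of $\bX$ entered only through~\eqref{eq:lln}. Theorem~\ref{thm:main} thus holds whenever the columns of $\bX$ are i.i.d.\ with zero mean and covariance $\bK_{\bx\bx}$. Robustness of this kind was also observed in~\cite{oe16}.
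\end{example}

\section{Summary and Conclusions}
\label{sec:sum}

The IF source coding theorem follows from a union bound over one parity check, Chebyshev's inequality for one random shift, and the law of large numbers. The saving comes from fixing the fine lattice first and letting the dither perform the averaging that is usually assigned to a lattice ensemble. The resulting coarse lattice is matched to the $K$ combinations that the decoder has to recover. We do not claim for it the further goodness properties obtained in~\cite{oe16}, which other applications need but Theorem~\ref{thm:main} does not.

\end{document}
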